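\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\L{\mathbb L}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\G{\mathbb G}
\def\M{\mathcal M}
\def\MM{\mathfrak M}
\def\Stab{{\rm Stab}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{examples}
{\smallskip\noindent{\bf Examples\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{Isogenous K3 surfaces in a completion of the Grothendieck ring of
varieties\footnote{Math. Subject Class. 14J28, 14F08, 14C05, 14E18}}
\author{Claude}
\date{Autonomous unpublished manuscript}

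\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the Grothendieck ring of complex varieties with the class $\L$ of
the affine line inverted. We complete $\M$ with respect to the smallest
filtration which is compatible with products and symmetric powers and which
satisfies the Lang--Weil estimate in families. We prove that any two isogenous
projective K3 surfaces, in particular any two derived equivalent ones, have the
same class in this completion. This gives, for all K3 surfaces, a completed form
of conjectures of Kuznetsov--Shinder and of Huybrechts. The proof recovers the
class of a surface from the classes of its Hilbert schemes of many points. As an
application, any two derived equivalent smooth projective surfaces have the same
class in the completion.
\end{abstract}

Let $\M=K_0({\rm Var}_\C)[\L^{-1}]$, where $\L$ is the class of the affine line,
and let $\widehat\M$ be Kontsevich's completion of $\M$ with respect to dimension
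(see \cite{DL}). Varieties are not assumed to be irreducible. Two projective K3
surfaces $X$ and $Y$ are called {\em isogenous} if there is a Hodge isometry
$H^2(X,\Q)\cong H^2(Y,\Q)$. Derived equivalent K3 surfaces are isogenous.

A.~Kuznetsov and E.~Shinder \cite{KS} conjectured that derived equivalent simply
connected smooth projective varieties have the same class in $\M$. This fails for
hyperk\"ahler varieties of higher dimension \cite{Me}. For K3 surfaces it has
been proved in several special families, among them pairs of degrees 8 and 2
\cite{KS}, general pairs of degree 12 (\cite{HaL}, \cite{IMOU}), and elliptic
surfaces of index 5 \cite{SZ}. D.~Huybrechts originally conjectured the same
equality for isogenous K3 surfaces, and A.~Efimov \cite{Ef} disproved it. There
are also derived equivalent abelian surfaces with different classes (\cite{Ef},
\cite{IMOU}). Efimov's obstruction comes from integral Hodge structures and
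persists in $\widehat\M$. On the other hand, isogenous K3 surfaces have
isomorphic rational Chow motives \cite{H}, and an integral refinement for derived
equivalent ones is announced in \cite{LSS}.

This leaves the problem, variants of which are discussed in \cite{IMOU}, of
finding a version of the ring $\M$, defined by cutting and pasting and not through
a realization, in which the conjectured equalities hold. We solve it for
surfaces, with no restriction on the degree or on the Picard number. Our ring
$\widetilde\M$ is a further completion of $\widehat\M$. We do not settle the
conjecture of \cite{KS} for K3 surfaces in $\M$ or in $\widehat\M$.

The plan is as follows. We compare the Hilbert schemes $X^{[g]}$ and $Y^{[g]}$
for large $g$. A single moduli stack of complexes can be viewed as a family of
twisted compactified Jacobians of curves on $X$, and also as such a family for
$Y$. Hence its class approximates the classes of both Hilbert schemes. The
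generating series of the Hilbert schemes depends exponentially on the class of
the surface, and in $\widetilde\M$ the exponent can be recovered from these
approximations.

We need two facts about symmetric powers. By \cite{GLM}, the series
$\zeta_{[X]}(t)=\sum_{n\ge0}[S^nX]t^n$ extends to a series
$\zeta_x(t)=\sum_{n\ge0}S^n(x)t^n=1+xt+\ldots$ defined for all $x\in\M$, with
\begin{equation}\label{exp}
\zeta_{x+y}(t)=\zeta_x(t)\,\zeta_y(t),\qquad \zeta_{\L x}(t)=\zeta_x(\L t).
\end{equation}
For a smooth quasi--projective surface $X$, the formula of L.~G\"ottsche
\cite{G}, in the form given in \cite{GLM}, reads
\begin{equation}\label{hilb}
\sum_{n\ge0}[X^{[n]}]\,t^n=\prod_{k\ge1}\zeta_{[X]}(\L^{k-1}t^k).
\end{equation}

Let $Y_i\to B$, $i=1,\ldots,r$, be morphisms of varieties such that all the fibres
of $Y_i\to B$ are irreducible of dimension $d_i$. For $I\subset\{1,\ldots,r\}$,
let $Y_I$ be the fibre product of the $Y_i$, $i\in I$, over $B$ (so
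$Y_\emptyset=B$), and let $d_I=\sum_{i\in I}d_i$. Put
$$
\langle B;Y_1,\ldots,Y_r\rangle=\sum_I(-1)^{|I|}\,\L^{-d_I}[Y_I]\in\M.
$$
This is the product over $B$ of the classes $1-\L^{-d_i}[Y_i]$.

\begin{definition}
The {\em Lang--Weil filtration} is the smallest decreasing filtration
$(W^a)_{a\in\Z}$ of $\M$ by additive subgroups with the following properties:
\begin{enumerate}
\item $\langle B;Y_1,\ldots,Y_r\rangle\in W^{r-2\dim B}$ for all $B$ and $Y_i$ as
above, $r\ge0$.
\item $\L^{-1}\in W^2$ and $W^a\cdot W^b\subset W^{a+b}$.
\item $S^n(W^a)\subset W^{na}$ for $n\ge1$.
\end{enumerate}
The ring $\widetilde\M$ is the completion $\varprojlim\M/W^a$.
\end{definition}

The smallest filtration exists because these properties pass to intersections.
Property 1 contains the special cases
\begin{equation}\label{LW}
[B]\in W^{-2\dim B},\qquad
\L^{-\dim Y}[Y]-1\in W^1\ \mbox{ for $Y$ irreducible}.
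\end{equation}
The first one gives a continuous homomorphism $\widehat\M\to\widetilde\M$.
Therefore the elements $\L^n-1$, $n\ge1$, are invertible in $\widetilde\M$. It also
follows that an algebraic stack of finite type with affine stabilizers has a class in
$\widetilde\M$ (see \cite{BD}). If the stack has dimension $d$, this class lies in
the closure of $W^{-2d}$.

\begin{remark}
One should think of $W^a$ as the set of classes whose number of points over
${\mathbb F}_q$ is $O(q^{-a/2})$ as a formal consequence of the Lang--Weil
estimate. M.~Bilu \cite{Bi} uses a weight filtration defined through the Hodge
realization. In her completion, classes with the same Hodge realization coincide
by definition. The filtration $W$ is given by generators, and the next statement
says that it is contained in the Hodge theoretic one.
\end{remark}

\begin{statement}\label{st1}
For $x\in W^a$, the class $\chi(x)$ in the Grothendieck ring of polarizable
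rational Hodge structures has weights $\le-a$. In particular, smooth projective
varieties with the same class in $\widetilde\M$ have isomorphic rational Hodge
structures in each degree.
\end{statement}

\begin{proof}
We have to check Properties 1--3 for the filtration by the weights of $\chi(x)$.
Properties 2 and 3 hold since $\chi$ commutes with products and symmetric powers.
The class in Property 1 is additive in $B$. So we may assume that $B$ is smooth
and that the sheaves $R^kf_{i!}\Q$, where $f_i:Y_i\to B$, are admissible
variations of mixed Hodge structures. Their weights are $\le k$, and
$R^{2d_i}f_{i!}\Q=\Q(-d_i)$. Thus $1-\L^{-d_i}[Y_i]$ is realized by a virtual
variation of weights $\le-1$, and the product of these classes by one of weights
$\le-r$. Its cohomology with compact supports has weights $\le-r+2\dim B$
\cite{S}.
\end{proof}

The following statement plays the role of Lang's theorem on torsors over finite
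fields.

\begin{statement}\label{st2}
Let $Z$, $Z'$ and $Y$ be varieties over $B$, and let all the fibres of $Y\to B$ be
irreducible of the same dimension. If $Y\times_BZ$ and $Y\times_BZ'$ have the same
class in $K_0({\rm Var}_B)$, then $[Z]=[Z']$ in $\widetilde\M$.
\end{statement}

\begin{proof}
Apply Property 1 to $r$ copies of $Y\times_BZ\to Z$, and to $r$ copies of
$Y\times_BZ'\to Z'$. In the two alternating sums, the terms with $I\ne\emptyset$
coincide. Hence $[Z]-[Z']\in W^{r-2\max(\dim Z,\dim Z')}$ for every $r$.
\end{proof}

\begin{examples}
{\bf 1.} If ${\cal U}\to U$ is a $\G_m$-gerbe, then $(\L-1)[{\cal U}]=[U]$ in
$\widetilde\M$. Indeed, after stratifying $U$ we may assume that $\cal U$ carries
a vector bundle of weight one and of some rank $n>0$. The complement of its zero
section is a Severi--Brauer scheme $P\to U$, so that $[P]=(\L^n-1)[{\cal U}]$. The
projection $P\times_UP\to P$ is a Zariski locally trivial $\P^{n-1}$-bundle.
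Statement~\ref{st2} with $Y=Z=P$ gives $[P]=[\P^{n-1}][U]$.
\newline
{\bf 2.} Isogenous abelian varieties $A$ and $A/\Gamma$ have the same class in
$\widetilde\M$. To see this, embed the finite group $\Gamma$ in a torus
$T=\G_m^r$ and put $Z=(A\times T)/\Gamma$. This is a $T$-torsor over $A/\Gamma$,
whence $[Z]=(\L-1)^r[A/\Gamma]$. It is also an $A$-torsor over
$T/\Gamma\cong\G_m^r$, and Statement~\ref{st2} with $Y=Z$ gives
$[Z]=(\L-1)^r[A]$.
\end{examples}

\begin{theorem}\label{theo1}
Let $X$ and $Y$ be smooth irreducible quasi--projective surfaces. Suppose that for
every $a$ there exists $n\ge1$ such that
$$
\L^{-2n}\bigl([X^{[n]}]-[Y^{[n]}]\bigr)\in W^a.
$$
Then $[X]=[Y]$ in $\widetilde\M$.
\end{theorem}

\begin{proof}
Put $x=\L^{-2}[X]$, $y=\L^{-2}[Y]$, $\delta=x-y$. By (\ref{LW}), the elements
$x-1$, $y-1$ and $\delta$ belong to $W^1$. Let
$$
E_X(t)=(1-t)\sum_{n\ge0}\L^{-2n}[X^{[n]}]\,t^n.
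$$
Equations (\ref{exp}) and (\ref{hilb}) give
$$
E_X(t)=\zeta_{x-1}(t)\prod_{k\ge2}\zeta_x(\L^{1-k}t^k),
$$
and similarly for $Y$. We have $S^j(y-1)\in W^j$ and, for $k\ge2$,
$\L^{j(1-k)}S^j(y)\in W^{2j(k-1)}\subset W^{jk}$. So the coefficient at $t^n$ in
$E_Y(t)$ lies in $W^n$. By (\ref{exp}),
$$
E_X(t)=E_Y(t)\,D(t),\qquad D(t)=\prod_{k\ge1}\zeta_\delta(\L^{1-k}t^k).
$$

Suppose that $\delta\in W^a$ with $a\ge1$. Then $S^j(\delta)\in W^{ja}\subset
W^{a+1}$ for $j\ge2$, and $\L^{1-k}\delta\in W^{a+1}$ for $k\ge2$. Hence
$D(t)\equiv1+\delta t$ and $E_X(t)-E_Y(t)\equiv\delta t$, coefficientwise modulo
$W^{a+1}$. Adding up the coefficients of degrees $\le n$, we get
$$
\L^{-2n}\bigl([X^{[n]}]-[Y^{[n]}]\bigr)\equiv\delta\pmod{W^{a+1}}
\qquad\mbox{for every }n\ge1.
$$
For some $n$ the left hand side lies in $W^{a+1}$, and thus $\delta\in W^{a+1}$. By
induction, $\delta$ lies in all the $W^a$.
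\end{proof}

\begin{remark}
S.~Okawa \cite{O} used (\ref{hilb}) in the opposite direction, to pass from an
equality of classes of K3 surfaces to one for their Hilbert schemes. Removing the
factor $(1-t)^{-1}$ in order to study large symmetric powers is a device from
\cite{VW}.
\end{remark}

\begin{theorem}\label{theo2}
Isogenous complex projective K3 surfaces have the same class in $\widetilde\M$.
In particular, this holds for derived equivalent K3 surfaces.
\end{theorem}

\begin{proof}
Let $X$ be a projective K3 surface of Picard number $\rho$ and let
$\alpha\in{\rm Br}(X)$. Let $\widetilde H(X,\alpha,\Z)$ be the twisted Mukai
lattice, and let $N$ be its algebraic part. The lattice $N$ is even, of signature
$(2,\rho)$, and contains the class $(0,0,1)$ of a point. Let $\Stab(X,\alpha)$ be
the distinguished connected component of the space of stability conditions on
$D^b(X,\alpha)$. We call $\sigma\in\Stab(X,\alpha)$ {\em generic} if its central
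charge $Z_\sigma$ sends any two linearly independent vectors of $N$ to
$\R$-linearly independent numbers.

We use the following known facts. They are due to Bridgeland \cite{Br}, Toda
\cite{T}, Mukai and Yoshioka; for twisted surfaces see \cite{HMS}, \cite{Y2},
\cite{MYY} and \cite[Sections 6, 7]{BM}.
\begin{itemize}
\item[(a)] One has $Z_\sigma=(\Omega_\sigma,\,\cdot\,)$, where the real and
imaginary parts of $\Omega_\sigma\in N\otimes\C$ span a positive definite plane
$\Pi_\sigma\subset N\otimes\R$. The map $\sigma\mapsto\Omega_\sigma$ is a local
homeomorphism, so generic conditions are dense. The planes $\Pi_\sigma$ are dense
among all positive definite planes.

\item[(b)] The $\sigma$-semistable objects with Mukai vector $v$ and a fixed phase
form an algebraic stack $\MM_\sigma(v)$ of finite type with affine stabilizers.
Only finitely many Mukai vectors of $\sigma$-semistable objects have $|Z_\sigma|$
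below a given bound. Given $\sigma_0$ and $v$, the following holds for all
$\sigma$ close to $\sigma_0$ and all objects with vector $v$. A
$\sigma$-semistable object is $\sigma_0$-semistable. A $\sigma_0$-stable object is
$\sigma$-stable. The Harder--Narasimhan factors, for $\sigma$, of a
$\sigma_0$-semistable object are $\sigma_0$-semistable of the same
$\sigma_0$-phase.

\item[(c)] Let $w\in N$ be primitive and isotropic, and let $\sigma$ be generic.
The moduli space of $\sigma$-stable objects with vector $w$ is a projective K3
surface $X_w$. Its twisted universal family gives an equivalence
$\Phi:D^b(X,\alpha)\to D^b(X_w,\alpha_w)$ which sends $w$ to $(0,0,1)$, identifies
the distinguished components, and induces a Hodge isometry
$w^\perp/\Z w\cong H^2(X_w,\Z)$. This isometry maps the line
$\Pi_\sigma\cap w^\perp$ to a line spanned by a real ample class. (The last two
assertions about $\sigma$ hold because all skyscraper sheaves are
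$\Phi(\sigma)$-stable of the same phase.)

\item[(d)] Let $v=(0,\beta,e)\in N$ with $\beta$ effective. There exists
$\sigma_0$, near the large volume limit, for which the semistable (respectively
stable) objects with vector $v$ are, up to shift, the twisted Gieseker semistable
(respectively stable) sheaves.
\end{itemize}
By the Torelli theorem, the surface $X_w$ depends only on $w$, and
$X_{(0,0,1)}\cong X$.

The next statement is a form of the wall-crossing invariance found by Joyce
\cite{J} and Toda \cite{T}; see also \cite{MYY}. We include the argument.

\begin{statement}\label{st3}
The class $\mu(v)=[\MM_\sigma(v)]\in\widetilde\M$ is the same for all generic
$\sigma\in\Stab(X,\alpha)$.
\end{statement}

\begin{proof}
By connectedness, it is enough to compare generic conditions $\sigma$ near an
arbitrary $\sigma_0$. By (b) we may assume that $\MM_{\sigma_0}(v)$ is not empty.
Let $A$ be the finite set of Mukai vectors $u$ of non-zero $\sigma_0$-semistable
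objects which have the same phase as $v$ and satisfy
$|Z_{\sigma_0}(u)|\le|Z_{\sigma_0}(v)|$. For $u\in A$, stratify
$\MM_{\sigma_0}(u)$ by the type of the Harder--Narasimhan filtration
$F_1\subset\ldots\subset F_k$ for $\sigma$. Let $E_j=F_j/F_{j-1}$ have vector $u_j$.

By Serre duality, ${\rm Ext}^2(E_j,F_{j-1})={\rm Hom}(F_{j-1},E_j)^*=0$, and the
Ext groups vanish in degrees $<0$ and $>2$. So the stack
$[{\rm Ext}^1(E_j,F_{j-1})/{\rm Hom}(E_j,F_{j-1})]$ of extensions has class
$\L^{(u_j,\,u_1+\ldots+u_{j-1})}$. Therefore
$$
[\MM_{\sigma_0}(u)]=\sum\L^{\sum_{i<j}(u_i,u_j)}\prod_i[\MM_\sigma(u_i)].
$$
Since $\sigma$ is generic, a set of pairwise non-proportional vectors of $A$ has
exactly one ordering with decreasing phases. Thus the sum runs over all such sets
$\{u_i\}$ with $\sum u_i=u$. Neither this index set nor the exponents depend on
$\sigma$. By induction on $|Z_{\sigma_0}(u)|$, the class $[\MM_\sigma(u)]$ does not
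depend on $\sigma$ either.
\end{proof}

The shift functor gives $\mu(-v)=\mu(v)$, and the equivalences in (c) preserve
$\mu$.

\begin{statement}\label{st4}
Let $v_0=(0,H,c)\in N$ be primitive, with $H$ ample. Put $g=g(m)=m^2H^2/2+1$. Then
$$
\L^{-2g}\bigl((\L-1)\,\mu(mv_0)-[X^{[g]}]\bigr)\to0\quad\mbox{in }\widetilde\M
\quad\mbox{as }m\to\infty.
$$
\end{statement}

\begin{proof}
Put $v=mv_0$, so that $v^2=2g-2$ and $|mH|=\P^g$. Let $B\subset|mH|$ be the open set
of integral curves. Choose a generic $\sigma$ close to the condition $\sigma_0$ of
(d). By (b), all the objects of $\MM_\sigma(v)$ are pure one-dimensional twisted
sheaves, and their Fitting supports belong to $|mH|$. A pure sheaf with vector $v$
and support in $B$ is torsion free of rank one on its support. It is therefore
Gieseker stable, and hence $\sigma$-stable. Such sheaves form an open substack
${\cal U}\subset\MM_\sigma(v)$. In Steps 1--3 we show that the complement of
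$\cal U$ has dimension at most $2g-1-\kappa(m)$, where $\kappa(m)\to\infty$.

\underline{Step 1: strictly semistable objects.} Let $F_1\subset\ldots\subset F_k$,
$k\ge2$, be a Jordan--H\"older filtration with stable factors $E_i$. Since $\sigma$
is generic, $E_i$ has vector $v_i=m_iv_0$, where $m_i\ge1$ and $\sum m_i=m$. The
stack of stable objects with vector $v_i$ has dimension $v_i^2+1$. One has
$\dim{\rm Hom}(F_{j-1},E_j)\le j-1$. So the stack of extensions of $E_j$ by
$F_{j-1}$ has dimension at most $(v_j,v_1+\ldots+v_{j-1})+j-1$. Altogether these
filtrations form a stack of dimension at most
$$
v^2-\sum_{i<j}(v_i,v_j)+k+\frac{k(k-1)}2.
$$
Put $p=\sum_{i<j}m_im_j$. Then $\sum_{i<j}(v_i,v_j)\ge2p$, $k(k-1)/2\le p$, and
$k-1\le\sqrt{2p}$. The dimension is thus at most $2g-1-(p-\sqrt{2p})$, and
$p\ge m-1$.

\underline{Step 2: non-integral curves.} Put $d=mH^2$. Write a curve of
$|mH|\setminus B$ as a sum of integral curves $C_1+\ldots+C_k$, possibly with
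repetitions, where $2\le k\le d$. There are finitely many choices for the classes
of the $C_i$. On a K3 surface $\dim|C_i|=C_i^2/2+1$, and
$C_i^2\le(C_i\cdot H)^2/H^2$ by the Hodge index theorem. The numbers $C_i\cdot H$
are positive integers with sum $d$. Hence
$$
\sum_i\dim|C_i|\le k+\frac{(d-k+1)^2+k-1}{2H^2}.
$$
The right hand side is convex in $k$. It is at most $g-m+2$ for $k=2$, and at most
$2d$ for $k=d$. So $\dim(|mH|\setminus B)\le g-m+2$ for large $m$.

\underline{Step 3: stable sheaves with a given support.} The moduli space of stable
objects with vector $v$ is smooth of dimension $2g$ and carries Mukai's symplectic
form. We claim that the locus of sheaves with a fixed support $C$ has dimension at
most $g$. This follows from an argument of Mumford \cite{Mu}.

Let $T$ be a smooth affine variety, \'etale over a locally closed part of this
locus, with a family $\cal F$ of twisted sheaves on $T\times X$. Fix a non-zero
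$\alpha$-twisted vector bundle $V$ on $X$. Up to a non-zero factor, the pull-back of
Mukai's form to $T$ is the image of the holomorphic 2-form $\omega_X$ under the
correspondence ${\rm ch}_2({\cal F}\otimes V^\vee)$. (See \cite[Section 10.3]{HL};
tensoring with $V^\vee$ multiplies traces by the rank of $V$.) This class is
represented by a rational cycle supported on $T\times C$. The pull-back of
$\omega_X$ to a smooth variety mapping into $C$ vanishes, so the cycle sends
$\omega_X$ to zero. Thus $T$ is isotropic and $\dim T\le g$.

By Step 2, the stable sheaves with support outside $B$ form a subset of dimension at
most $2g-m+2$ in the moduli space, and so a substack of dimension at most
$2g-m+1$. Together with Step 1, this gives
\begin{equation}\label{open}
\L^{-2g}(\L-1)\bigl(\mu(v)-[{\cal U}]\bigr)\to0.
\end{equation}

\underline{Step 4: removing the twist and the degree.} The stack $\cal U$ is a
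$\G_m$-gerbe over a variety $J\to B$, so $(\L-1)[{\cal U}]=[J]$ by Example 1. Let
$P\subset J$ be the open set of sheaves which are locally free on their support. The
Brauer group of a complex projective curve vanishes. So every $C\in B$ carries
$\alpha$-twisted line bundles. Twisting by a smooth point of $C$ changes the last
component of the Mukai vector by one. Therefore the fibre of $P$ over $C$ is a
non-empty torsor under ${\rm Pic}^0(C)$, and it is irreducible of dimension $g$.

Let $J_0\to B$ be the usual relative compactified Jacobian of degree zero. The rule
$(L,F)\mapsto(L,F\otimes L^{-1})$ defines an isomorphism
$$
P\times_BJ\cong P\times_BJ_0.
$$
Indeed, universal sheaves exist \'etale locally and are unique up to line bundles
from the base, so the local isomorphisms glue. By Statement~\ref{st2},
$[J]=[J_0]$ in $\widetilde\M$.

\underline{Step 5: comparison with the Hilbert scheme.} Let $M'$ be the moduli space
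of untwisted stable sheaves on $X$ with the primitive vector $(0,mH,1)$, for a
general polarization. It is a smooth irreducible projective symplectic variety of
dimension $2g$ \cite{Y1}. Let $J'\subset M'$ be its part over $B$. The arguments of
Steps 3 and 4 apply to $M'$. They give $\dim(M'\setminus J')\le2g-m+2$ and
$[J']=[J_0]$.

For $m\ge3$ the variety $M'$ is birational to $X^{[g]}$ (cf.\ \cite{Be}). Indeed, a
general point of $M'$ is a line bundle of degree $g$ on a smooth curve $C\in|mH|$.
It corresponds to a unique effective divisor, and $C$ is the only member of $|mH|$
containing this divisor. By Kontsevich's theorem (see \cite{DL}), birational smooth
projective varieties with trivial canonical bundles have the same class in
$\widehat\M$. Thus $[M']=[X^{[g]}]$, and
$\L^{-2g}([J_0]-[X^{[g]}])\to0$. With (\ref{open}) and Step 4, this proves the
statement.
\end{proof}

Now let $w$ and $w'$ be primitive isotropic vectors of $N$. We shall show that
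$[X_w]=[X_{w'}]$ in $\widetilde\M$.

Suppose first that $(w,w')\ne0$. The lattice $K=N\cap w^\perp\cap w'^\perp$ has
signature $(1,\rho-1)$. It maps isometrically onto sublattices of finite index in
$$
(N\cap w^\perp)/\Z w\cong{\rm NS}(X_w)\quad\mbox{and}\quad
(N\cap w'^\perp)/\Z w'\cong{\rm NS}(X_{w'}).
$$
The hyperplanes orthogonal to the $(-2)$-classes of these two lattices are locally
finite in the positive cone of $K\otimes\R$. Choose a primitive vector $v_0\in K$
with $v_0^2>0$ which lies on none of them.

Take a positive definite plane $\Pi\subset N\otimes\R$ containing $v_0$. Since
$w^\perp\subset N\otimes\R$ contains no positive definite plane,
$\Pi\cap w^\perp=\R v_0$. By (a) there is a generic $\sigma$ with $\Pi_\sigma$ as
close to $\Pi$ as we wish. Then the line $\Pi_\sigma\cap w^\perp$ is close to
$\R v_0$. The ample cone of $X_w$ is one of the chambers cut out by the hyperplanes
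orthogonal to $(-2)$-classes, and the image of $v_0$ lies on no such hyperplane. So,
by (c), $\Phi(v_0)=\pm(0,H,c)$ with $H$ ample on $X_w$. Statement~\ref{st4} for
$(X_w,\alpha_w)$ gives
$$
\L^{-2g}\bigl((\L-1)\,\mu(mv_0)-[X_w^{[g]}]\bigr)\to0,\qquad g=m^2v_0^2/2+1.
$$
The same holds for $w'$, with the same $g$ and, by Statement~\ref{st3}, with the same
$\mu(mv_0)$. Hence $\L^{-2g}([X_w^{[g]}]-[X_{w'}^{[g]}])\to0$, and
Theorem~\ref{theo1} gives $[X_w]=[X_{w'}]$.

Suppose now that $(w,w')=0$. The isotropic vectors of $N$ define a smooth quadric of
positive dimension with a rational point, so its rational points are Zariski dense.
Hence there is a primitive isotropic $w''$ orthogonal to neither $w$ nor $w'$, and
$[X_w]=[X_{w''}]=[X_{w'}]$.

It remains to apply a theorem of Huybrechts \cite[Theorem 0.1]{H}. It says that two
isogenous projective K3 surfaces are joined by a finite chain of projective K3
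surfaces in which any two neighbours $X$, $Y$ admit Brauer classes and a Hodge
isometry $\widetilde H(Y,\alpha',\Z)\cong\widetilde H(X,\alpha,\Z)$. Let $w'\in N$ be
the image of $(0,0,1)$. Then $w'^\perp/\Z w'\cong H^2(Y,\Z)$, so $Y\cong X_{w'}$ by
the Torelli theorem. Therefore $[Y]=[X_{w'}]=[X_{(0,0,1)}]=[X]$.
\end{proof}

\begin{remarks}
{\bf 1.} By Statement~\ref{st1}, there is a partial converse: K3 surfaces with the
same class in $\widetilde\M$ have isomorphic rational Hodge structures on $H^2$. We
do not claim that the isomorphism can be chosen to be an isometry.
\newline
{\bf 2.} We do not know whether the class of a variety in $\widetilde\M$ is
determined by its Chow motive. Thus we see no way to deduce Theorem~\ref{theo2} from
the isomorphism of motives in \cite{H}, and that isomorphism is not used above.
\newline
{\bf 3.} The proof of Theorem~\ref{theo1} uses Property 1 only through (\ref{LW}).
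So K3 surfaces with birational Hilbert schemes $X^{[n]}$ and $Y^{[n]}$, for one
$n\ge1$, already have the same class in the completion defined by (\ref{LW}) and
Properties 2 and 3. In the general case the only further consequence of Property 1
which we use is Statement~\ref{st2}.
\end{remarks}

\medskip

{\bf An application.} In dimension two the hypothesis of simple connectedness in the
conjecture of \cite{KS} is not needed in $\widetilde\M$.

\begin{statement}
Derived equivalent smooth projective complex surfaces have the same class in
$\widetilde\M$.
\end{statement}

\begin{proof}
Let $X$ and $Y$ be derived equivalent and not isomorphic. By \cite{BrM} and \cite{K},
there are three possibilities. They may be K3 surfaces, and then
Theorem~\ref{theo2} applies. They may be isogenous abelian surfaces, and then
Example 2 applies. Otherwise they are relatively minimal elliptic surfaces over the
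same curve, and the generic fibre of $Y$ is ${\rm Pic}^b$ of the generic fibre of
$X$ for some $b$.

In the last case, over a dense open subset $B$ of the base curve both fibrations are
smooth and $X_B\times_BX_B\cong X_B\times_BY_B$. Statement~\ref{st2} gives
$[X_B]=[Y_B]$. The two surfaces have the same Jacobian fibration. Over each of the
finitely many remaining points, their fibres have, up to multiplicity, the Kodaira
type of the fibre of this fibration \cite[Theorem 6.6]{LLR}. If the type is singular,
it determines the class of the reduced fibre. If not, both reduced fibres are
elliptic curves isogenous to the fibre of the Jacobian fibration, and their classes
agree by Example 2.
\end{proof}

\end{document}
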